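\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{\mathfrak{e}}
\newcommand{\norm}[1]{\Vert #1\Vert_\infty}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{Gaussian Approximation of Selected Sets via Adaptive Hermite Expansion in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
High-dimensional central limit theorems approximate the probability that no coordinate of a
sum exceeds its threshold. Variable selection calls for more, namely the distribution of the
whole set of coordinates that do. We determine, up to logarithmic factors, how large this set
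can be for Gaussian approximation to hold under an arbitrary correlation matrix. For a sum of
$n$ i.i.d.\ vectors with bounded coordinates, the selected set is within total variation
distance $(1+\mu)/\sqrt n$ of its Gaussian counterpart, up to a power of $\log(pn)$, where
$p$ is the dimension and $\mu$ is the expected size of the Gaussian set. The dependence on
$\mu$ and $n$ is optimal. Whatever the value of $\mu$, the approximation also holds for all
events that involve at most $k$ selected coordinates, provided that $k$ is below $\sqrt n$ by
a power of $\log(pn)$. This gives the optimal range of $k$ for the $k$th largest coordinate,
and it justifies bootstrap control of the number of false positives over that range.
\end{abstract}

\tableofcontents

\section{Introduction}

Our object of study is the normalized sum
\begin{equation}\label{model}
W=n^{-1/2}\sum_{i=1}^n X_i ,
\end{equation}
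where $n\ge3$ and $X_1,\dots,X_n$ are i.i.d.\ vectors in $\mathbb R^p$ with $\E X_{ij}=0$,
$\E X_{ij}^2=1$ and $|X_{ij}|\le B$. The correlation matrix $\Sigma=\E X_1X_1^T$ is arbitrary
and may be singular. Let $Z\sim\mathcal N_p(0,\Sigma)$ and $L=\log(pn)$. For thresholds
$x\in\mathbb R^p$, the set selected from a vector $z$ is
\[
S_x(z)=\{1\le j\le p: z_j>x_j\}.
\]

The numbers of false positives and false negatives of a thresholding rule are functions of
its selected set. They are usually analyzed for Gaussian test statistics, although the
statistics at hand are sums like \eqref{model}. This raises a basic question. How many
coordinates can be selected before $S_x(W)$ ceases to behave like $S_x(Z)$? A special case
asks how fast $k$ can grow in the Gaussian approximation of the $k$th largest coordinate
$W_{(k)}$. Order statistics of this kind calibrate procedures that tolerate up to $k-1$ false
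positives \cite{RW07}.

For $k=1$ the theory is now sharp. The line of work started in \cite{CCK13,CCK17} compares
$W$ and $Z$ on rectangles. Up to logarithms, it reached the rate $n^{-1/4}$ for general
$\Sigma$ \cite{CCKK22} and $n^{-1/2}$ under nondegeneracy conditions
\cite{Lopes22,CCK23,FKLZ}. In 2026 the rate for general $\Sigma$ was improved to $n^{-1/3}$
\cite{GZ26} and then to the optimal $Bn^{-1/2}\log^{3/2}(ep)$ \cite{AL26}; see also
\cite{CCKK26,LM26}. These results control $P(S_x(W)=I)$ for one set $I$ at a time. There are
$\binom pk$ sets of size $k$, so the errors cannot be added up.

Less is known beyond the maximum. Anti-concentration of Gaussian order statistics is studied
in \cite{Kozbur21}, and Gaussian and bootstrap approximations of $W_{(k)}$ are studied in
\cite{Ding25,SF26}. Invariance principles for arbitrary functions of several halfspaces
\cite{GOWZ10} depend polynomially on the number of halfspaces, which is $p$ here. To our
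knowledge, the optimal range of $k$ has not been identified, and no total variation bound for
the selected set is available under general dependence when $p>n$.

We show that the answer to both questions is $\sqrt n$, up to powers of $L$, and we obtain the
optimal rate in total variation. A related calculation appears in Jeng and Chen \cite{JC18}.
To estimate a false negative proportion, they control the number of false positives at a high
threshold by Mehler's expansion, keeping the Gaussian tail factor in every term. The result
reflects how few coordinates reach the threshold, and it needs no particular pattern of
correlations. They bound the variance of a Gaussian count, while we study the law of a
non-Gaussian selected set. Here the expansion is applied to a likelihood ratio, that of an
auxiliary experiment which reads a coordinate more precisely only while it remains close to its
threshold. At noise level $\sigma$, about $\mu\sigma$ coordinates are still being read, and
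each contributes an error of order $B/(\sigma\sqrt n)$. Every level therefore costs
$B\mu/\sqrt n$, however degenerate $\Sigma$ is.

Several ingredients are borrowed. We use Lindeberg's replacement with smoothing by the
Gaussian summands, as in \cite{Bolt82,Lopes22}, and second moments of mixed likelihood ratios,
as in \cite{IS03}. The reduction of an order statistic to the maximum over a random subset is
found in \cite{CS89,Kozbur21}. The use of two independent resamples goes back to
\cite{Hoeff52}.

Section~\ref{sec:approx} states the approximation theorems and their optimality, and
Section~\ref{sec:control} applies them to the bootstrap. Section~\ref{sec:examples} works out
the examples behind the lower bounds, and Section~\ref{sec:discuss} discusses what remains
open. The proofs are in Section~\ref{sec:proofs}, with the lemmas proved in the Appendix.
Throughout, $C$ and $c$ are positive absolute constants, $\phi$ and $\Phi$ are the standard
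normal density and distribution function, and $\bar\Phi=1-\Phi$.

\section{Selected Set Approximation}\label{sec:approx}

\subsection{Approximation in Total Variation}

Define
\[
\mu(x)=\sum_{j=1}^p\bar\Phi(|x_j|).
\]
This equals $\E|S_x(Z)|$ when the thresholds are nonnegative, and it is smaller otherwise.

\begin{theorem}\label{thm:TV}
Consider model \eqref{model}. For every $x\in\mathbb R^p$,
\[
\TV\{S_x(W),S_x(Z)\}:=\sup_{\mathcal A}\big|P(S_x(W)\in\mathcal A)-P(S_x(Z)\in\mathcal A)\big|
\le CL^C\,\frac{B\{1+\mu(x)\}}{\sqrt n},
\]
where the supremum is over all families $\mathcal A$ of subsets of $\{1,\dots,p\}$.
\end{theorem}

Since $\Sigma$ may be singular, we can apply the theorem to $(W,-W)$. For any means
$\theta_j$ and any $t\ge0$, the two-sided selection $\{j:|\theta_j+W_j|>t\}$ is therefore
within total variation distance
\[
CL^C\frac{B}{\sqrt n}\Big\{1+\sum_{j=1}^p\bar\Phi\big(\big||\theta_j|-t\big|\big)\Big\}
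\]
of its Gaussian version. Null coordinates contribute in proportion to the expected number of
false positives, and signals contribute only when they are near the threshold. The same bound
then holds for the joint law of the false discovery proportion, the false negative proportion
and any other function of the selection. Taking $x=0$ in Theorem~\ref{thm:TV} gives the bound
$CL^CBp/\sqrt n$ for the entire sign pattern of $W$.

\subsection{Approximating the \texorpdfstring{$k$}{k}th Largest Coordinate}

Under strong dependence, $\mu(x)$ can be much larger than the typical size of the selected
set. The next result does not involve $\mu(x)$.

\begin{theorem}\label{thm:k}
Consider model \eqref{model} and let $1\le k\le p$. For every $x\in\mathbb R^p$ and every
family $\mathcal A$ of sets with at most $k$ elements,
\begin{equation}\label{eq:k}
\big|P(S_x(W)\in\mathcal A)-P(S_x(Z)\in\mathcal A)\big|
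\le CL^C\Big(\frac{Bk}{\sqrt n}\Big)^{1/3}.
\end{equation}
In particular, the same bound holds for $\sup_t|P(W_{(k)}\le t)-P(Z_{(k)}\le t)|$, and for the
corresponding distance between the $k$th largest absolute coordinates.
\end{theorem}

Neither theorem extends beyond $\sqrt n$.

\begin{theorem}\label{thm:lower}
There are instances of model \eqref{model} with $B=1$ that have the following properties.
\begin{itemize}
\item[(a)] For any even $n$ and any $p\ge2k$,
\[
P(W_{(k)}\le0)-P(Z_{(k)}\le0)\ge\tfrac12\big(1-e^{-k/\sqrt{2n}}\big).
\]
\item[(b)] For any even $p$ and $x=(t,\dots,t)$ with $0\le t\le\sqrt n$ and
$\mu=\mu(x)\ge2\sqrt n$,
\[
\TV\{S_x(W),S_x(Z)\}\ge1-\sqrt n/\mu-\exp\{-c(\mu/\sqrt n)^{1/2}\}.
\]
\end{itemize}
\end{theorem}

With $p=2k$ we have $\mu(0)=k$, so part (a) shows that the factor $\mu/\sqrt n$ in
Theorem~\ref{thm:TV} is optimal. Part (b) shows that the breakdown also occurs far in the tail.
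For bounded $B$, Theorem~\ref{thm:k} and part (a) locate the range of validity for $W_{(k)}$.
The worst-case Kolmogorov distance tends to zero if $kL^C=o(\sqrt n)$ for a suitable $C$, and
it does not if $c\sqrt n\le k\le p/2$.

\section{False Positive Control at a User-Specified Level}\label{sec:control}

\subsection{The Bootstrap Procedure}

Suppose that we observe $y_{ij}=\theta_j+\tau_jX_{ij}$, where $\theta_j$, $\tau_j>0$ and
$\Sigma$ are unknown. Let $\bar y_j$ and $\hat\tau_j^2=n^{-1}\sum_i(y_{ij}-\bar y_j)^2$ be the
sample mean and variance, with $\hat\tau_j$ replaced by $1$ if it vanishes. With independent
random signs $e_1,\dots,e_n$, put
\[
\widehat W_j=\frac{\sqrt n(\bar y_j-\theta_j)}{\hat\tau_j},\qquad
W_j^*=\frac1{\sqrt n\,\hat\tau_j}\sum_{i=1}^ne_i(y_{ij}-\bar y_j).
\]
Let $M_k(z)$ be the $k$th largest of $|z_1|,\dots,|z_p|$. Let $Q^*$ be the distribution
function of $M_k(W^*)$ given the data, and set $\hat t=\inf\{t:Q^*(t)\ge1-\alpha\}$. This is a
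multiplier version of the single-step calibration in \cite{RW07}.

\begin{theorem}\label{thm:boot}
Consider model \eqref{model}. For $1\le k\le p$ and $\alpha\in(0,1)$,
\begin{align}
\E\sup_t\big|Q^*(t)-P(M_k(\widehat W)\le t)\big|&\le CL^C(Bk/\sqrt n)^{1/9},\label{eq:boot1}\\
\big|P(M_k(\widehat W)>\hat t)-\alpha\big|&\le CL^C(Bk/\sqrt n)^{1/12}.\label{eq:boot2}
\end{align}
\end{theorem}

\subsection{Implementation}

\noindent\underline{{\bf Algorithm 1} Selection with fewer than $k$ false positives}
\begin{enumerate}
\item Compute $z_j=\sqrt n\,\bar y_j/\hat\tau_j$ for $1\le j\le p$.
\item Evaluate $\hat t$ by repeatedly drawing the signs $e_i$ and recording $M_k(W^*)$.
\item Report $\hat S=\{j:|z_j|>\hat t\}$.
\end{enumerate}

If $\theta_j=0$, then $z_j=\widehat W_j$. Up to the error in \eqref{eq:boot2}, the probability
that $\hat S$ contains $k$ or more false positives is thus at most $\alpha$, with equality under
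the global null. It also follows that $|\hat S|-k+1$ is a lower confidence bound for the number
of signals. Bounds of that type are the input to false negative control in \cite{JC18}, which
builds on \cite{MR06}.

\section{Analysis of Two Examples}\label{sec:examples}

The following examples prove Theorem~\ref{thm:lower}. In both, $\eta_0,\eta_1,\dots$ are
independent random signs.

\subsection{Opposite pairs}

Let $X_1=(\eta_1,\dots,\eta_k,-\eta_1,\dots,-\eta_k,\eta_0,\dots,\eta_0)$. Almost surely $Z$
has at least $k$ positive coordinates, so $P(Z_{(k)}\le0)=0$. In contrast, $W_{(k)}\le0$
whenever one of $W_1,\dots,W_k$ is zero and the last $p-2k$ coordinates are nonpositive. These
two events are independent, and the second has probability at least $1/2$. For even $n$,
$P(W_j=0)=\binom n{n/2}2^{-n}\ge(2n)^{-1/2}$. Since $W_1,\dots,W_k$ are independent, part (a)
follows.

\subsection{Nearly identical pairs}

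Let $X_1=(\eta_1,\omega\eta_1,\dots,\eta_{p/2},\omega\eta_{p/2})$, where $\omega$ is
independent of the signs, equals $-1$ with probability $\pi=1/(\mu\sqrt n)\le1/(2n)$, and
equals $1$ otherwise. With probability at least $1-n\pi=1-\sqrt n/\mu$, the two coordinates of
$W$ in every pair coincide, and then $S_x(W)$ splits no pair.

The pairs of $Z$ are independent. Each has the form $\sqrt{1-\pi}\,g\pm\sqrt\pi\,g'$ with
independent standard normal $g,g'$, and it is split if $|g'|>1$ and
$t-\sqrt\pi<\sqrt{1-\pi}\,g<t$. As $\pi\le1/2$ and $t^2\pi\le1/2$, the density of
$\sqrt{1-\pi}\,g$ on this interval is at least $e^{-1/2}\phi(t)\ge c\bar\Phi(t)$. The
probability that $S_x(Z)$ splits no pair is therefore at most $\exp(-c\mu\sqrt\pi)$, which
proves part (b).

\section{Conclusion and Discussion}\label{sec:discuss}

Under unrestricted dependence, a Gaussian model describes the entire outcome of a thresholding
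rule until its expected size reaches about $\sqrt n$. The same limit governs the $k$th largest
coordinate. The dimension enters only through logarithms.

Three questions remain. First, we have not optimized the powers of $L$. Second, the exponent
$1/3$ in Theorem~\ref{thm:k} identifies the range of $k$ but is not the optimal rate: for
$k=1$ the rectangle bound of \cite{AL26} is sharper. We obtain the rate $k/\sqrt n$ at
thresholds with $\mu(x)=O(k)$, by Theorem~\ref{thm:TV}, and do not know whether it holds at all
thresholds. Third, our lower bounds concern the selected set and the signed order statistic
$W_{(k)}$. They leave open whether the single statistic $M_k(W)$ can be approximated for larger
$k$ when $k$ is small relative to $p$.

\section{Proofs}\label{sec:proofs}

Put $\eps=B/\sqrt n$, so that $\eps\ge n^{-1/2}$. Put $\lambda=A\sqrt L$, where $A\ge20$ is a
large absolute constant. We write $a\lesssim b$ for $a\le CL^Cb$. A quantity is
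\emph{negligible}, and is denoted by $\negl$, if it is at most $(pn)^{C}e^{-c\lambda^2}$ with
$C,c$ not depending on $A$. We choose $A$ so that all such quantities below are at most $1/n$.
The Euclidean norm is $|\cdot|$.

\subsection{A comparison inequality}

Fix $x$ and $\mathcal A$. Let $F(z)=1\{S_x(z)\in\mathcal A\}$ and $d_j(z)=|z_j-x_j|$, and let
\[
\mathcal N(a)=\{z:F(y)=1\text{ for some }y\text{ with }\norm{y-z}\le a\}.
\]
Take two scales $\rho$ and $\delta$ with
\begin{equation}\label{eq:scales}
\lambda^6\eps\le\rho\le\delta/(12\lambda),\qquad\delta\le1/4,
\end{equation}
and define
\[
\psi(u)=\frac{\rho}{\rho+u}\,e^{-u/\delta}\quad(u\ge0),\qquad
\Psi(z)=\min\Big\{1,\sum_{j=1}^p\psi(d_j(z))\Big\}.
\]
We will repeatedly use the inequality
\begin{equation}\label{eq:psi}
\psi(u')\le e^{|u-u'|/\delta}\big(1+|u-u'|/\rho\big)\psi(u).
\end{equation}
Let $G_0,\dots,G_n$ be independent copies of $Z$, independent of the $X_i$, and set
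\[
H_i=n^{-1/2}(G_0+\dots+G_i+X_{i+1}+\dots+X_n),\qquad
\Theta=\max_{0\le i\le n}\E\big[\Psi(H_i)1\{H_i\in\mathcal N(\delta)\}\big].
\]

\begin{proposition}\label{prop:main}
Under \eqref{eq:scales},
\[
|\E F(W)-\E F(Z)|\lesssim\Big(1+\frac{\eps}{\rho\delta^2}\Big)\Theta+\negl .
\]
\end{proposition}

The proof uses two lemmas. The first bounds the third-order Taylor remainder for any procedure
that reads noisy coordinates adaptively. It is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
Let $\rho\ge\lambda^6\eps$ and $b=\lambda\eps$. Let $m\ge1$ and $1\le q\le\lambda^2$ be
integers, let $\sigma_r=2^{q-r}\rho$, and fix $w\in\mathbb R^p$. For $v\in\mathbb R^p$, suppose
that under $P_v$
\[
z=w+\sqrt{m/n}\,G+v,\qquad Y_r=z+\sigma_r\xi_r\quad(1\le r\le q),
\]
where $G\sim\mathcal N_p(0,\Sigma)$ and the $\xi_r\sim\mathcal N_p(0,I)$ are independent. In
round $r=1,\dots,q$, a procedure reads the coordinates of $Y_r$ in a set $J_r$ that is
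determined by its earlier readings and satisfies
\begin{equation}\label{eq:cap}
|J_r|\le250\lambda^3\sigma_r/\rho .
\end{equation}
It returns a function of its readings with values in $[0,1]$. Let $T(v)$ be the expected
output under $P_v$, and let $\gamma=b\max_r|J_r|/\sigma_r$.

Then there is a polynomial $T_2$ of degree at most two, with $|T_2(v)|\le2(1+\norm v^2/b^2)$,
such that
\[
\Big|\int(T-T_2)\,d\nu\Big|\lesssim\frac{\E_0\gamma}{m}+\negl
\]
for every measure $\nu$ on $[-b,b]^p$ with mass at most one and $\int vv^Td\nu\preceq\Sigma/n$.
\end{lemma}

To enforce \eqref{eq:cap}, we surround each threshold by a forbidden interval of random length.
Let $D_1,\dots,D_p$ be independent of each other and of everything else, with
$P(D_j>u)=\psi(u)$. Define
\[
K(z,a)=\big|\{j:D_j\ge d_j(z)-a\}\big|\cdot1\{D_j\le d_j(z)+a\text{ for all }j\}.
\]
The second lemma says that a point is rarely close to many forbidden intervals unless it lies
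well inside one of them. It is proved in Appendix~\ref{app:radii}.

\begin{lemma}\label{lem:radii}
Let $z\in\mathbb R^p$, $\rho\le a\le\delta$ and $\kappa=25a/\rho$. Then
$P(K(z,a)>\kappa\lambda^2)\le2^{-\lambda^2}$ and $\E K(z,a)\le\kappa\Psi(z)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\emph{Step 1: smoothing.} With an independent $\xi\sim\mathcal N_p(0,I)$, put
\[
F_D(y)=F(y)1\{d_j(y)\ge D_j\text{ for all }j\},\qquad \tilde F(z)=\E F_D(z+\rho\xi).
\]
Let $y=H_0+\rho\xi$. Outside an event of negligible probability, both $y$ and $W$ are within
$\lambda\rho$ of $H_0$ in sup norm. Averaging over $D$ gives
\[
\E_D|F_D(y)-F(W)|\le|F(y)-F(W)|+F(y)\Psi(y).
\]
The right side vanishes unless $H_0\in\mathcal N(\delta)$. By \eqref{eq:psi},
$\Psi(y)\lesssim\Psi(H_0)$. If $F(y)\ne F(W)$, then $d_j(H_0)\le\lambda\rho$ for some $j$, and
so $1\lesssim\Psi(H_0)$. The same argument applies to $H_n$ and $Z=n^{-1/2}(G_1+\dots+G_n)$.
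Hence
\begin{equation}\label{eq:ends}
|\E F(W)-\E\tilde F(H_0)|+|\E F(Z)-\E\tilde F(H_n)|\lesssim\Theta+\negl .
\end{equation}

\emph{Step 2: a procedure that evaluates $F_D$.} Let $q$ be the largest integer with
$2^q\rho\le\delta/(6\lambda)$, and put $\sigma_r=2^{q-r}\rho$ for $0\le r\le q$. Then
$1\le q\le\lambda^2$ and $\delta/(12\lambda)<\sigma_0\le\delta/(6\lambda)$. Fix $1\le i\le n$
and let $m=m_i=\min\{i,\lfloor n\sigma_0^2\rfloor\}\ge1$. Write
\[
H_{i-1}=w+\sqrt{m/n}\,G+X_i/\sqrt n,\qquad H_i=w+\sqrt{m/n}\,G+G_i/\sqrt n,
\]
where $G=m^{-1/2}(G_0+\dots+G_{m-1})$ and $w$ collects the remaining summands. The vectors
$w,G,X_i,G_i$ are independent.

Given $(w,D)$, consider the following procedure in the setting of Lemma~\ref{lem:local}.
To stop means to read nothing further and return $0$. Stop at once if
$w\notin\mathcal N(3\lambda\sigma_0)$. Otherwise put $Y_0=w$ and $J_0=\{1,\dots,p\}$, and do
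the following for $r=0,\dots,q-1$.
\begin{itemize}
\item[(i)] Stop if $d_j(Y_r)<D_j-3\lambda\sigma_r$ for some $j\in J_r$.
\item[(ii)] Form the set $\{j\in J_r:d_j(Y_r)\le D_j+3\lambda\sigma_r\}$. Stop if it has more
than $250\lambda^3\sigma_{r+1}/\rho$ elements. Otherwise take it as $J_{r+1}$ and read these
coordinates of $Y_{r+1}$.
\end{itemize}
If it never stops, the procedure returns $F_D(y)$, where $y_j=Y_{rj}$ for the last $r$ with
$j\in J_r$. Condition \eqref{eq:cap} holds by construction.

Let $\norm v\le b$. Let $\mathcal E$ be the event that $\norm G\le\lambda$ and
$\norm{\xi_r}\le\lambda$ for all $r$; its complement has negligible probability. On
$\mathcal E$,
\[
\norm{Y_r-z}\le2\lambda\sigma_r,\qquad\norm{Y_r-Y_q}\le3\lambda\sigma_r\qquad(0\le r\le q).
\]
The initial stop and a stop in (i) then both imply $F_D(Y_q)=0$. If $j$ is discarded in (ii),
then $d_j(Y_q)>D_j$, and $Y_{qj}$ lies on the same side of $x_j$ as $Y_{rj}$. So the output
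equals $F_D(Y_q)$ on $\mathcal E$, unless there is a stop in (ii).

Put $a_r=5\lambda\sigma_r\in[\rho,\delta]$. Suppose that $\mathcal E$ holds and that (ii) is
reached at index $r$. Then $D_j\le d_j(z)+a_r$ for every $j$: this follows from (i) if
$j\in J_r$, and from $d_j(z)>D_j$ if $j$ was discarded earlier. Every member of the set formed
in (ii) satisfies $D_j\ge d_j(z)-a_r$. That set thus has at most $K(z,a_r)$ elements.

Now $z$ is independent of $D$, and $25a_r/\rho=250\lambda\sigma_{r+1}/\rho$. By
Lemma~\ref{lem:radii}, a stop in (ii) has negligible probability once we average over $D$.
Writing $T^{w,D}$ for the expected output, we obtain
\begin{equation}\label{eq:sim}
\big|\E_DT^{w,D}(v)-\E_G\tilde F(w+\sqrt{m/n}\,G+v)\big|\le\negl\qquad(\norm v\le b).
\end{equation}

We next bound $\gamma$ under $P_0$, averaged over $w$ and $D$. It is at most one by
\eqref{eq:cap}. On $\mathcal E$ we have
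$|J_{r+1}|\le K(z,a_r)1\{z\in\mathcal N(5\lambda\sigma_0)\}$. Lemma~\ref{lem:radii} gives
\begin{equation}\label{eq:gamma}
\E\gamma\lesssim\frac\eps\rho\,\E\big[\Psi(z)1\{z\in\mathcal N(5\lambda\sigma_0)\}\big]+\negl
\lesssim\frac\eps\rho\,\Theta+\negl .
\end{equation}
The last step uses \eqref{eq:psi}, the inequality $6\lambda\sigma_0\le\delta$, and the fact that
$\norm{z-H_i}=\norm{G_i}/\sqrt n\le\lambda\rho$ outside an event of negligible probability.

\emph{Step 3: replacement.} Given $(w,D)$, apply Lemma~\ref{lem:local} to the law of
$X_i/\sqrt n$, and to the law of $G_i/\sqrt n$ restricted to $[-b,b]^p$. By the growth bound on
$T_2$, the part of the Gaussian law outside this cube contributes a negligible amount. The two
unrestricted laws give the same integral of $T_2$, since their first two moments agree. With
\eqref{eq:sim} and \eqref{eq:gamma}, this yields
\[
|\E\tilde F(H_{i-1})-\E\tilde F(H_i)|\lesssim\frac{\eps\,\Theta}{\rho\,m_i}+\negl .
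\]
Finally, $\sum_{i=1}^n1/m_i\le1+\log n+2/\sigma_0^2\lesssim\delta^{-2}$. Summing over $i$ and
adding \eqref{eq:ends} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:TV}}

It remains to estimate $\Theta$. Fix $H=H_i$. At least half of its $n+1$ summands are of the
same type, either Gaussian or distributed as $X_1/\sqrt n$. Let $V$ be the sum of
$\lceil n\delta^2\rceil$ of these, and let $U=H-V$. Under \eqref{eq:scales} we have
$\lceil n\delta^2\rceil\le2n\delta^2\le n/8$, so $U$ retains at least $n/4$ summands of that
type. Put $\Delta=2\lambda^2\delta$. The next lemma is proved in Appendix~\ref{app:block}.

\begin{lemma}\label{lem:block}
Under \eqref{eq:scales}, $P(\norm V>\lambda^2\delta)$ is negligible, and
\[
\E[\Psi(H)\mid U]\lesssim\frac\rho\delta\,\big|\{j:d_j(U)\le\Delta\}\big|+\negl .
\]
\end{lemma}

We may assume $12\lambda^{10}\eps\le1$, as the theorem is otherwise trivial. Then
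$\rho=\lambda^6\eps$ and $\delta=\lambda^{-3}$ satisfy \eqref{eq:scales}, and
$\Delta=2/\lambda$. Bernstein's inequality, which allows Gaussian summands, gives
\[
P(|U_j|\ge u)\le2\exp\Big\{-\frac{u^2}{2(1+1/n+\eps u/3)}\Big\}\le Ce^{-u^2/2}
\qquad(0\le u\le\lambda).
\]
Take $u=(\min\{|x_j|,\lambda\}-2/\lambda)_+$. By Mills' ratio,
\[
P(d_j(U)\le\Delta)\le C\exp\big(-\min\{|x_j|,\lambda\}^2/2\big)
\le C\lambda\bar\Phi(|x_j|)+\negl .
\]
Lemma~\ref{lem:block} now gives $\Theta\lesssim\eps\mu(x)+\negl$. Since
$\eps/(\rho\delta^2)=1$, the theorem follows from Proposition~\ref{prop:main}.\qed

\subsection{Proof of Theorem~\ref{thm:k}}

Take $\delta=(k\eps)^{1/3}$ and $\rho=\delta/(12\lambda k)$. We may assume
$12\lambda^7\delta^2\le1$, and then \eqref{eq:scales} holds. The following lemma is proved in
Appendix~\ref{app:thin}.

\begin{lemma}\label{lem:thin}
For any random vector $U$ and any $a>0$, let $N_0=|\{j:|U_j-x_j|\le a\}|$ and
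$N_+=|\{j:U_j>x_j+a\}|$. Then
\[
\E\big[\min\{1,N_0/k\}1\{N_+\le k\}\big]
\le6\max_{I\ne\emptyset}P\Big(\big|\max_{j\in I}(U_j-x_j)\big|\le a\Big).
\]
\end{lemma}

Decompose $H=U+V$ as above and use $a=\Delta$. If $H\in\mathcal N(\delta)$, then at most $k$
coordinates satisfy $H_j>x_j+\delta$. If also $\norm V\le\lambda^2\delta$, then $N_+\le k$.
As $\Psi\le1$ and $\rho/\delta\le1/k$, Lemmas~\ref{lem:block} and~\ref{lem:thin} give
\[
\E[\Psi(H)1\{H\in\mathcal N(\delta)\}]\lesssim
\max_{I\ne\emptyset}P\Big(\big|\max_{j\in I}(U_j-x_j)\big|\le\Delta\Big)+\negl .
\]
Keep the at least $n/4$ summands of $U$ that have the same type as those of $V$, and condition
on the others. The event on the right is a difference of two rectangles. By \eqref{eq:Naz} and
\eqref{eq:rect} in Appendix~\ref{app:known}, its probability is
$\lesssim\Delta+\eps^{1/2}\lesssim\delta$. Thus $\Theta\lesssim\delta$. Since
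$\eps/(\rho\delta^2)=12\lambda$, Proposition~\ref{prop:main} gives \eqref{eq:k}.

For the last assertion, $W_{(k)}\le t$ means $|S_x(W)|<k$ with $x=(t,\dots,t)$. For absolute
coordinates, apply this to $(W,-W)$.\qed

\subsection{Proof of Theorem~\ref{thm:boot}}

Put $\delta=(k\eps)^{1/3}$ and assume, as we may, that $12\lambda^7\delta^2\le1$. Let $Q$ be the
distribution function of $M_k(Z)$. Apply Lemma~\ref{lem:thin} to $(Z,-Z)$ with all thresholds
equal to $t$. The event $|M_k(Z)-t|\le a$ implies $N_0\ge1$ and $N_+\le k$. Hence, by
\eqref{eq:Naz},
\begin{equation}\label{eq:anti}
P(|M_k(Z)-t|\le a)\lesssim ka .
\end{equation}
In particular, $Q$ is continuous.

Let $W^\circ=n^{-1/2}\sum_ie_iX_i$, and let $Q^\circ$ be the distribution function of
$M_k(W^\circ)$ given the data. With independent copies $e_i'$ of the signs, the vectors
$(e_iX_i,e_i'X_i)$ are i.i.d., have coordinates bounded by $B$, and have covariance
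$\mathrm{diag}(\Sigma,\Sigma)$. Apply Theorem~\ref{thm:k} to these vectors stacked with their
negatives, with $2k$ in place of $k$. Uniformly in $t$, this gives
\[
|\E Q^\circ(t)-Q(t)|+|\E Q^\circ(t)^2-Q(t)^2|\lesssim\delta ,
\]
and so $\E\{Q^\circ(t)-Q(t)\}^2\lesssim\delta$.

If $Q^\circ(t_0)-Q(t_0)=d>0$, then $Q^\circ(t)-Q(t)\ge d-\{Q(t)-Q(t_0)\}$ for $t\ge t_0$. It
follows that $\int(Q^\circ-Q)^2dQ\ge d^3/3$. A negative difference is handled with $t\le t_0$.
Therefore $\E\sup_t|Q^\circ-Q|^3\lesssim\delta$.

With $\bar e=n^{-1}\sum_ie_i$, we have $\widehat W_j=W_j\tau_j/\hat\tau_j$ and
$W_j^*=(W_j^\circ-\bar eW_j)\tau_j/\hat\tau_j$. By Bernstein's inequality and
$\E X_{ij}^4\le B^2$, the bounds
\[
\norm W\le\lambda,\quad\norm{W^\circ}\le\lambda,\quad|\bar e|\le\lambda/\sqrt n,\quad
\max_j|\hat\tau_j/\tau_j-1|\le C\lambda\eps
\]
hold outside an event of negligible probability. When they hold,
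$\norm{\widehat W-W}+\norm{W^*-W^\circ}\lesssim\eps$. Since $M_k$ is $1$-Lipschitz in sup norm,
\eqref{eq:anti} and Theorem~\ref{thm:k} imply
\begin{equation}\label{eq:two}
\E\sup_t|Q^*(t)-Q(t)|^3\lesssim\delta,\qquad
\sup_t|P(M_k(\widehat W)\le t)-Q(t)|\lesssim\delta .
\end{equation}
This proves \eqref{eq:boot1}.

Let $u=\delta^{1/4}$. By Markov's inequality, $\sup_t|Q^*-Q|\le u$ outside an event of
probability $\lesssim u$. In that case $|Q(\hat t)-(1-\alpha)|\le u$, and
\[
Q(M_k(\widehat W))>1-\alpha+u\ \Longrightarrow\ M_k(\widehat W)>\hat t\ \Longrightarrow\
Q(M_k(\widehat W))\ge1-\alpha-u .
\]
By \eqref{eq:two}, the distribution function of $Q(M_k(\widehat W))$ differs from the uniform
one by $\lesssim\delta$. This proves \eqref{eq:boot2}.\qed

\appendix
\section{Appendix}

\subsection{Results for rectangles}\label{app:known}

Besides the inequalities of Bernstein and of Berry and Esseen, we use two known results.
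Nazarov's inequality \cite[Lemma A.1]{CCK17} states that a centered Gaussian vector $Z$ in
$\mathbb R^p$ with unit variances satisfies, for all $x\in\mathbb R^p$ and $a>0$,
\begin{equation}\label{eq:Naz}
P\Big(\big|\max_j(Z_j-x_j)\big|\le a\Big)\le Ca\sqrt{\log(ep)} .
\end{equation}
Theorem 2.1 of \cite{CCKK22} gives, in model \eqref{model},
\begin{equation}\label{eq:rect}
\sup_{x\in\mathbb R^p}|P(W\le x)-P(Z\le x)|\le C\eps^{1/2}L^{5/4},
\end{equation}
where the inequalities between vectors are coordinatewise.

\subsection{Hermite expansion of a Gaussian likelihood ratio}

Let $\zeta$ be a standard normal vector and let $\mathrm{He}_l$ be the $l$th Hermite
polynomial. For a vector $a$ of the same dimension,
\[
\ell(a):=e^{\langle a,\zeta\rangle-|a|^2/2}=\sum_{l\ge0}\ell^{(l)}(a),\qquad
\ell^{(l)}(a)=\frac{|a|^l}{l!}\mathrm{He}_l\Big(\frac{\langle a,\zeta\rangle}{|a|}\Big),
\]
and $\ell^{(l)}$ is a homogeneous polynomial of degree $l$ in $a$. Mehler's formula states that
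\begin{equation}\label{eq:Mehler}
\E\,\ell^{(l)}(a)\ell^{(l')}(a')=1\{l=l'\}\,\langle a,a'\rangle^l/l! .
\end{equation}
It follows by comparing coefficients in $\E\,\ell(sa)\ell(s'a')=e^{ss'\langle a,a'\rangle}$.

\subsection{Proof of Lemma~\ref{lem:local}}\label{app:local}

\emph{The likelihood ratio.} Suppose first that $J_1,\dots,J_q$ are fixed. Stack the readings in
their order into a vector $Y$, and let $\Pi$ be the matrix that selects the corresponding
coordinates of $z$. Under $P_v$,
\[
Y\sim\mathcal N\big(\Pi(w+v),\Omega\big),\qquad\Omega=(m/n)\Pi\Sigma\Pi^T+\Omega_0,
\]
where $\Omega_0$ is diagonal with entries $\sigma_r^2$ in block $r$. Write
$\Omega=\Gamma\Gamma^T$ for the Cholesky factorization. Let $\zeta_r$ and $A_r$ be the $r$th
blocks of rows of $\Gamma^{-1}(Y-\Pi w)$ and $\Gamma^{-1}\Pi$. As $\Gamma$ is lower triangular,
these involve only the first $r$ rounds. Given the earlier rounds, $\zeta_r$ has law
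$\mathcal N(A_rv,I)$.

This remains true for adaptive sets, because $J_1,\dots,J_r$ are determined by the readings
before round $r$. Let $\mathcal F_r$ be generated by the first $r$ rounds. Then $A_r$ is
$\mathcal F_{r-1}$-measurable, and the density of $P_v$ with respect to $P_0$ on $\mathcal F_r$
is
\[
\Lambda_r(v)=\prod_{s\le r}\ell_s(v),\qquad
\ell_s(v)=\exp\{\langle A_sv,\zeta_s\rangle-|A_sv|^2/2\}.
\]

Put $\alpha_r(v)=|A_rv|$. The inequality $(m/n)\Pi\Sigma\Pi^T\preceq\Omega$ gives
$A_r\Sigma A_r^T\preceq(n/m)I$. Hence
\begin{equation}\label{eq:iso}
\int(A_rv)(A_rv)^Td\nu\preceq\frac Im,\qquad\int\alpha_r^2\,d\nu\le\frac{|J_r|}m .
\end{equation}
The inequality $\Omega_0\preceq\Omega$, restricted to the first $r$ blocks, gives
\begin{equation}\label{eq:beta}
\sum_{s\le r}\alpha_s(v)^2\le\beta_r:=b^2\sum_{s\le r}\frac{|J_s|}{\sigma_s^2}
\qquad(\norm v\le b).
\end{equation}
The noise levels halve in each round, so $\beta_r\le2\gamma b/\sigma_r$. Together with
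$|J_r|\le\gamma\sigma_r/b$, \eqref{eq:cap} and $\lambda\ge20$, this gives
\begin{equation}\label{eq:key}
\beta_r|J_r|\le2\gamma^2,\qquad\beta_q\le500\lambda^{-7}\le\frac1{4q\lambda^2}.
\end{equation}

\emph{The Taylor remainder.} Let $\Lambda_r^{\ge l}$ be $\Lambda_r$ minus its Taylor polynomial
of degree $l-1$ at $v=0$. If $\varphi$ is the output, then $T(v)=\E_0[\varphi\Lambda_q(v)]$.
Define
\[
T_2(v)=\E_0\big[\varphi\,\{\Lambda_q(v)-\Lambda_q^{\ge3}(v)\}\big].
\]
With $\chi_r=\sum_{s\le r}\langle A_sv,\zeta_s\rangle$, the terms of degree one and two in
$\Lambda_q$ are $\chi_q$ and $(\chi_q^2-\sum_s\alpha_s^2)/2$. By \eqref{eq:beta}, both have
$L^1(P_0)$ norm at most one when $\norm v\le b$. Homogeneity gives the growth bound on $T_2$.

Since $\Lambda_0^{\ge3}=0$,
\[
\Big|\int(T-T_2)\,d\nu\Big|\le\sum_{r=1}^q\E_0|R_r|,\qquad
R_r=\int(\Lambda_r^{\ge3}-\Lambda_{r-1}^{\ge3})\,d\nu .
\]
Expanding $\ell_r$ in $\Lambda_r=\Lambda_{r-1}\ell_r$ shows that
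\[
\Lambda_r^{\ge3}-\Lambda_{r-1}^{\ge3}
=\Lambda_{r-1}^{\ge2}\ell_r^{(1)}+\Lambda_{r-1}^{\ge1}\ell_r^{(2)}
+\Lambda_{r-1}\sum_{l\ge3}\ell_r^{(l)} .
\]
By \eqref{eq:Mehler}, the three terms are orthogonal given $\mathcal F_{r-1}$. Write $a=A_rv$
and $a'=A_rv'$. For any function $f$, \eqref{eq:iso} implies
\begin{align*}
\iint f(v)f(v')\langle a,a'\rangle\,d\nu\,d\nu&=\Big|\int fa\,d\nu\Big|^2
\le\frac1m\int f^2d\nu,\\
\iint|f(v)f(v')|\langle a,a'\rangle^2d\nu\,d\nu&\le\iint f(v)^2\langle a,a'\rangle^2d\nu\,d\nu
\le\frac1m\int f^2\alpha_r^2\,d\nu .
\end{align*}
Also $\sum_{l\ge3}|\langle a,a'\rangle|^l/l!\le\beta_r\langle a,a'\rangle^2$, because
$|\langle a,a'\rangle|\le\beta_r\le1$. Therefore
\begin{equation}\label{eq:cond}
\E_0[R_r^2\mid\mathcal F_{r-1}]\le\frac1m\int I_r\,d\nu,\qquad
I_r=(\Lambda_{r-1}^{\ge2})^2+\alpha_r^2(\Lambda_{r-1}^{\ge1})^2+\beta_r\alpha_r^2\Lambda_{r-1}^2 .
\end{equation}

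\emph{Bounding $I_r$.} For $\norm v\le b$, let $\mathcal G_v$ be the event that
$|\langle A_sv,\zeta_s\rangle|\le\lambda\alpha_s(v)$ for all $s$. Then
$P_0(\mathcal G_v^c)\le2qe^{-\lambda^2/2}$. Put $\bar\alpha=\sum_{s<r}\alpha_s$. By
\eqref{eq:beta} and \eqref{eq:key}, $\bar\alpha^2\le q\beta_r\le1/(4\lambda^2)$. On
$\mathcal G_v$ we thus have $|\log\Lambda_{r-1}|\le2\lambda\bar\alpha\le1$, and so
\[
\Lambda_{r-1}\le e,\qquad|\Lambda_{r-1}^{\ge1}|\le4\lambda\bar\alpha,\qquad
|\Lambda_{r-1}^{\ge2}|\le5\lambda^2\bar\alpha^2 .
\]
Moreover, $\bar\alpha^4\le q^3\sum_{s<r}\alpha_s^4\le q^3\sum_{s<r}\beta_s\alpha_s^2$. Hence
$I_r\lesssim\sum_{s\le r}\beta_s\alpha_s^2$ on $\mathcal G_v$. By \eqref{eq:iso} and
\eqref{eq:key},
\[
\int I_r1_{\mathcal G_v}\,d\nu\lesssim\frac1m\sum_{s\le r}\beta_s|J_s|\lesssim\frac{\gamma^2}m .
\]

On the complement, use $\sum_s\alpha_s^2\le1$. It implies $\E_0e^{u\chi_r}\le e^{u^2/2}$ for all
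real $u$, and hence $\E_0I_r^2\le C$. By the Cauchy--Schwarz inequality,
$\E_0\int I_r1_{\mathcal G_v^c}\,d\nu$ is negligible. Taking square roots in \eqref{eq:cond} and
then expectations gives $\E_0|R_r|\lesssim m^{-1}\E_0\gamma+\negl$. Summing over
$r\le q\le\lambda^2$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:radii}}\label{app:radii}

Write $d_j=d_j(z)$ and $K=K(z,a)$, and put
\[
u_j=P(D_j\ge d_j-a)=\psi((d_j-a)_+),\qquad u_j'=P(D_j>d_j+a)=\psi(d_j+a).
\]
By \eqref{eq:psi}, $u_j\le e^2(1+2a/\rho)u_j'\le\kappa u_j'$. Independence gives
\[
\E\big[(1+1/\kappa)^K1\{D_j\le d_j+a\text{ for all }j\}\big]
=\prod_j\Big(1-u_j'+\frac{u_j-u_j'}\kappa\Big)\le1 .
\]
The indicator equals one whenever $K>0$. Since $(1+1/\kappa)^\kappa\ge2$, Markov's inequality
gives the tail bound. Since $(1+1/\kappa)^K\ge K/\kappa$, we get $\E K\le\kappa$. Finally,
$\E K\le\sum_ju_j\le\kappa\sum_j\psi(d_j)$.\qed

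\subsection{Proof of Lemma~\ref{lem:block}}\label{app:block}

The variance of $V_j$ lies in $[\delta^2,2\delta^2]$, and its summands are Gaussian or bounded
by $\eps\le\delta$. Bernstein's inequality gives $P(|V_j|>\lambda^2\delta)\le2e^{-\lambda^2}$.
If $d_j(U)>\Delta$, it follows that $\E[\psi(d_j(H))\mid U]\le3e^{-\lambda^2}$.

For the other coordinates, use the Berry--Esseen inequality. It shows that $V_j$ falls in any
given interval of length $2u$ with probability at most $C(u+\eps)/\delta$. Therefore
\[
\E[\psi(d_j(H))\mid U]=P(|U_j+V_j-x_j|<D_j\mid U)\le C(\E D_j+\eps)/\delta\lesssim\rho/\delta,
\]
because $\E D_j=\int_0^\infty\psi(u)\,du\le\rho\{1+\log(1+\delta/\rho)\}$. Summing over $j$
proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:thin}}\label{app:thin}

Include each index in a random set $I$ independently with probability $1/(2k)$. Given $U$, the
probability that $I\ne\emptyset$ and $|\max_{j\in I}(U_j-x_j)|\le a$ is
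\[
\Big(1-\frac1{2k}\Big)^{N_+}\Big\{1-\Big(1-\frac1{2k}\Big)^{N_0}\Big\}
\ge\frac{1-e^{-1/2}}2\,1\{N_+\le k\}\min\{1,N_0/k\}.
\]
Taking expectations proves the lemma.\qed

\end{document}
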